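\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\tg}{\textsc{Terrain Guarding}\xspace}
\newcommand{\otg}{\textsc{Orthogonal Terrain Guarding}\xspace}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\maj}{maj}

\title{Orthogonal Terrain Guarding is Strongly NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \tg one must see all of an $x$-monotone polygonal chain with $n$ vertices, using at most $k$ guards placed on it. King and Krohn proved that this is NP-hard. Bonnet and Giannopoulos extended the result to orthogonal terrains, and gave reductions from \textsc{3-SAT} with cubic blow-up for both problems. These constructions are funnels that steepen from each level to the next, and they leave open the complexity of terrains with small coordinates.

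We prove that \otg is \emph{strongly} NP-complete. It is NP-complete even when the terrain is a lattice path, given as a word of unit steps. For general terrains we obtain polynomially bounded integer coordinates together with a quadratic blow-up. Under the Satisfiability Hypothesis this excludes time $2^{O(n^{1/2-\delta})}$ for every $\delta>0$. So the exponent $1/2$ in the $2^{O(\sqrt n\log n)}$ algorithm of Ashok et al.\ is optimal already on a grid of polynomial size.
\end{abstract}

\section{Introduction}

A \emph{terrain} is a simple polygonal chain whose vertices have non-decreasing abscissae. Two of its points \emph{see} each other if the segment between them stays in the closed region above the chain. Moving either point up a vertical edge preserves visibility. A terrain is \emph{orthogonal} if every edge is horizontal or vertical, and \emph{strictly orthogonal} if the two directions alternate.

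Given a terrain $T$ and an integer $k$, \tg asks whether $k$ vertices suffice to see all of $T$. In the \emph{continuous variant}, guards may stand anywhere on $T$. In the \emph{graphic variant}, only the vertices have to be seen, which is \textsc{Dominating Set} in the visibility graph. \otg is the restriction to orthogonal terrains.

To treat all variants at once, we say that $(T,k)$ \emph{encodes} a formula $\varphi$ when both of the following hold.
\begin{itemize}
\item If $\varphi$ is satisfiable, then some $k$ vertices see every point of $T$.
\item If some $k$ points of $T$ see every vertex, then $\varphi$ is satisfiable.
\end{itemize}
This property is preserved when edges are subdivided.

\subparagraph*{Small coordinates.}
A family of terrains has \emph{small coordinates} if all coordinates are integers bounded by a fixed polynomial in the number of vertices. The problem is \emph{strongly} NP-hard if it is NP-hard on such a family. Height profiles recorded at a fixed resolution have small coordinates, and ordinary NP-hardness says nothing about them. In particular, it does not exclude a pseudo-polynomial algorithm.

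\subparagraph*{Satisfiability Hypothesis.}
Lower bounds for terrain guarding were first stated under the Exponential Time Hypothesis. Refutations of that hypothesis were announced in October 2026; see~\cite{MIT}. Following~\cite{MIT}, we use the \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH}. Let the \emph{size} $N$ of a formula be its number of variables plus its number of clauses. By~\cite[Lemma~2.1]{MIT}, SH is equivalent to the statement that \textsc{3-SAT} has no $2^{O(N^{1-\delta})}$-time algorithm for any $\delta>0$. Our reductions themselves are unconditional.

\subparagraph*{Order claim.}
Let $a,b,c,d$ appear in this order along a terrain. If $a$ sees $c$ and $b$ sees $d$, then $a$ sees $d$~\cite{BKM}. This suggests why small coordinates are hard to obtain for orthogonal terrains. Suppose that we force a choice between two corners of a descending staircase by hiding, just past them, a point that only they can see. Then the upper corner sees everything further on that the lower one sees. The two choices are comparable, so they cannot act as a variable and its negation.

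\subparagraph*{Related work and remaining questions.}
King and Krohn~\cite{KK} proved that \tg is NP-hard. Their terrain is a valley in which a truth assignment is passed back and forth between the two walls. Bonnet and Giannopoulos~\cite{BG} made it orthogonal by simulating triangular pockets with pits that contain forced guards. They also obtained $O(N^3)$ vertices from a formula of size $N$. Under SH this excludes time $2^{O(n^{1/3-\delta})}$, the bound recorded for both problems in~\cite{MIT}. On the positive side, there is a PTAS~\cite{GKKV}, the continuous variant is in NP~\cite{FHKS}, and Ashok et al.~\cite{Ashok} solve the discrete and continuous problems in time $n^{O(\sqrt k)}$, hence $2^{O(\sqrt n\log n)}$.

In~\cite{KK,BG}, the view from one guard position is cut off by the next guard position. The walls therefore steepen at each of polynomially many levels. To our knowledge, no hardness result with small coordinates has been published, even for general terrains.

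\begin{question}\label{q1}
Is \otg, or at least \tg, NP-hard with small coordinates?
\end{question}

\begin{question}\label{q2}
Can \tg with small coordinates be solved in time $2^{O(n^{c})}$ for some $c<1/2$?
\end{question}

\subparagraph*{Results and organization.}
Section~\ref{sec:orth} answers Question~\ref{q1}.

\begin{theorem}\label{thm:orth}
From a \textsc{3-SAT} formula of size $N$ one can compute in polynomial time a pair $(T,k)$ that encodes it, where $T$ is strictly orthogonal and has $O(N^4)$ vertices and small coordinates.
\end{theorem}

\begin{corollary}
All three variants of \otg are strongly NP-complete. They remain NP-complete when the terrain is a path in $\mathbb Z^2$ all of whose edges have length~$1$.
\end{corollary}

The second sentence follows by subdividing the edges. Membership in NP is known, since the continuous and discrete variants coincide on orthogonal terrains~\cite{BG}. Section~\ref{sec:gen} answers Question~\ref{q2} negatively under SH.

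\begin{theorem}\label{thm:gen}
From a \textsc{3-SAT} formula of size $N$ one can compute in polynomial time a pair $(T,k)$ that encodes it, where $T$ has no vertical edge and has $O(N^2)$ vertices and small coordinates. Hence, under SH, no variant of \tg with small coordinates can be solved in time $2^{O(n^{1/2-\delta})}$ for any $\delta>0$.
\end{theorem}

Throughout, we assume that $N$ exceeds a suitable constant. We do not optimize the degree of the polynomial that bounds the coordinates.

\section{Orthogonal Terrain Guarding is strongly NP-complete}\label{sec:orth}

We keep the two facing walls of~\cite{KK} and the use of pits with forced guards from~\cite{BG}. The logic of the reduction is different. All free choices are made at the top of the valley. Below the top, the walls are essentially straight, and each guard is confined to a few positions whose views across the valley are nested. This part evaluates a \emph{monotone} circuit.

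Planar monotone Boolean circuits cannot cross two wires~\cite{McColl}. Our gates, however, take up to four values. With these, a signal can jump over a bit whenever the complement of that bit lies just beyond it. Packing several bits into one number to strengthen monotone circuits is an idea that also appears in work of Rosenbloom~\cite{Ros}.

We first build the circuit. We then realize it in a valley where only some marked points must be seen, each from prescribed directions. Finally we replace the marks by orthogonal gadgets.

\subsection{Circuits}

A \emph{circuit} has \emph{cells} $1,\dots,M$, divided into consecutive intervals $R_0,R_1,\dots$ called \emph{rows}. A cell $v$ has a \emph{range} $d_v\in\{1,2,3\}$ and takes a value $z_v\in\{0,\dots,d_v\}$. There are two kinds of cells.
\begin{itemize}
\item \emph{Free cells} have range $1$. They are partitioned into \emph{switches}, which are pairs $(v,v+1)$ in a common row, subject to $z_v+z_{v+1}=1$.
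\item A \emph{gate} $v$ has an ordered list of $d_v$ \emph{tests}. A test is a triple $(a,b,j)$, where $a\le b$ are cells of the preceding row and $1\le j\le d_b$. It \emph{passes} if
\[
z_b\ge j\qquad\text{or}\qquad z_u\ge1\ \text{ for some } a\le u<b .
\]
The gate computes the length of the longest prefix of its list in which all tests pass.
\end{itemize}
We impose an \emph{order condition}: when the lists of all gates are concatenated in the order of the gates, the first entries $a$ of the tests are non-decreasing.

Some gates of range $1$ are \emph{outputs}. The circuit is \emph{satisfiable} if the switches can be set so that all outputs compute $1$. An assignment $z$ is \emph{valid} if it respects the switches, the first $z_v$ tests of each gate $v$ pass, and the test of each output passes. Tests are monotone. So, by induction on the rows, a valid assignment is pointwise at most the assignment computed from the same switches. Hence a circuit is satisfiable if and only if it has a valid assignment.

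A circuit is \emph{anchored} if all switches lie in $R_0$ and, for each switch $(v,v+1)$, some output has the test $(v,v+1,1)$. These outputs always compute $1$. Their purpose is geometric.

\begin{lemma}\label{lem:moves}
Suppose that the cells of the last row have range $1$. Cut this row into intervals, and assign to each interval one of the moves
\[
\begin{array}{lll}
\text{keep: }(x)\mapsto(x),&\quad\text{drop: }(x)\mapsto(),&\quad\text{and: }(x,y)\mapsto(x\wedge y),\\[2pt]
\text{collect: }(c,y)\mapsto(c\vee y,\,y),&\multicolumn{2}{l}{\quad\text{jump: }(f,y,c)\mapsto(f,\,\maj(f,y,c),\,y),}
\end{array}
\]
where $\maj$ is the majority function. One can append three rows, none longer than the given one, so that the last of them consists of gates of range $1$ computing the results in order.
\end{lemma}

\begin{proof}
We write a gate as its list of tests. The gate $\langle(x,x,1)\rangle$ copies $x$. It implements \emph{keep}, and pads the moves that need fewer than three rows. \emph{Drop} uses no gate. For \emph{and}, take $t=\langle(x,x,1),(y,y,1)\rangle$, followed in the next row by $\langle(t,t,2)\rangle$. For \emph{collect}, take $\langle(c,y,1)\rangle$ and a copy of $y$.

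For \emph{jump}, use the following three rows, where $f_1,f_2,f_3$ are successive copies of $f$:
\[
\begin{array}{lll}
f_1,& s=\langle(y,c,1),(y,y,1),(c,c,1)\rangle;&\\
f_2,& t=\langle(f_1,s,3),(s,s,1)\rangle,& y_2=\langle(s,s,2)\rangle;\\
f_3,& \langle(t,t,2)\rangle,& \langle(y_2,y_2,1)\rangle .
\end{array}
\]
The gate $s$ computes $2y+c$, so $y_2$ computes $y$. The middle gate of the last row computes
\[
(f\vee(y\wedge c))\wedge(y\vee c)=\maj(f,y,c).
\]
The order condition holds within each move. It holds between moves because they use disjoint intervals.
\end{proof}

We use two properties of a jump:
\begin{equation}\label{eq:maj}
f\ne y\ \Longrightarrow\ \maj(f,y,c)=c,
\qquad\qquad
f\wedge y=0\ \Longrightarrow\ \maj(f,y,c)\le c .
\end{equation}
A signal can thus travel through a block of alternating bits. It cannot jump over the final bit that it meets, so that bit is discarded. We start with blocks long enough to lose one bit per clause.

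\begin{lemma}\label{lem:circuit}
From a formula $\varphi$ of size $N$ one can compute in polynomial time an anchored circuit with $O(N^4)$ cells that is satisfiable if and only if $\varphi$ is.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_m$ be the clauses. Row $R_0$ has $m+3$ consecutive switches for each variable, followed by one switch for each clause. For each switch $(v,v+1)$, row $R_1$ has a copy of $v$, the output $\langle(v,v+1,1)\rangle$, and a copy of $v+1$. We then drop these outputs.

For each variable, apply \emph{and} to the second cell of each of its switches and the first cell of its next switch, and drop the two leftover cells. This gives a \emph{block} of $m+2$ \emph{literal cells}. Two adjacent cells of a block are never both $1$, and both alternating patterns can be obtained. The last cell of the block of $x$ \emph{represents} $x$, and the cell before it represents $\neg x$. For each clause $C_j$, apply \emph{and} to the two cells of its switch. This gives a \emph{carrier} $c_j$ of value $0$. The row now consists of the blocks followed by $c_1,\dots,c_m$. We keep these names in later rows.

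Number the literal cells $1,\dots,W$ from last to first, where $W=O(N^2)$. In round $i+2j$, carrier $c_j$ handles literal cell $i$ as follows.
\begin{itemize}
\item If cell $i$ has been dropped, nothing happens.
\item If it is the first remaining cell of its block in the row, it is dropped.
\item Otherwise we apply \emph{jump} to $(\text{cell }i+1,\ \text{cell }i,\ c_j)$. If cell $i$ represents a literal of $C_j$, we then apply \emph{collect} to $(c_j,\ \text{cell }i)$.
\end{itemize}
All other cells are kept. When this round starts, $c_j$ has handled all cells numbered below $i$, and the earlier carriers have handled all cells numbered up to $i+1$. So the cells of each move are consecutive, and different carriers use disjoint intervals. After $W+2m$ rounds, we declare the carriers to be outputs. By Lemma~\ref{lem:moves} there are $O(N^2)$ rows, each of length $O(N^2)$.

Each carrier drops exactly one cell of each block. Hence every carrier jumps over the last two cells of every block. The value of a literal cell never changes.

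If $\varphi$ has a satisfying assignment, give each block the alternating pattern that ends with the value of its variable. By~\eqref{eq:maj}, jumps preserve the carriers, and each carrier collects a $1$.

Conversely, suppose that all outputs compute $1$. Give each variable the value of the last cell of its block. A representing cell of value $1$ then represents a true literal. By~\eqref{eq:maj}, no jump raises a carrier. So each $c_j$ has collected a $1$, and $C_j$ is satisfied.
\end{proof}

\subsection{From a circuit to a marked valley}

A \emph{valley} is a strictly orthogonal terrain made of a descending staircase, a horizontal floor, and an ascending staircase. It begins and ends with vertical edges. The two staircases are its \emph{walls}, and we order each wall from top to bottom. The upper ends of the vertical edges are its \emph{corners}.

A \emph{mark} is a point $q$ in the relative interior of a horizontal edge, with a left and a right \emph{threshold} in $(0,\infty]$. For a mark on a wall, the threshold facing the opposite wall is \emph{inner} and the other is \emph{outer}. The \emph{elevation} of a corner $g$ from $q$ is $(y_g-y_q)/|x_g-x_q|$. The corner \emph{covers} $q$ if it sees $q$ and its elevation is at least the threshold on its side.

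A corner $g$ sees a lower mark $q$ exactly when no corner with abscissa strictly between theirs lies strictly above $gq$. If all those corners lie strictly below $gq$, we say that $g$ sees $q$ \emph{cleanly}.

We will single out distinct corners, called \emph{options}: $A_{v,0},\dots,A_{v,d_v}$ for each gate $v$, and $A_{v,1}$ for each free cell $v$. The options of one gate, or of one switch, form a \emph{group}. A \emph{selection} picks one option from each group. It describes the assignment with $z_v=j$ if $A_{v,j}$ is picked, and $z_v=0$ for a free cell whose option is not picked. A \emph{forcing mark} for a group is a mark that is covered by all options of the group and by no other corner.

\begin{lemma}\label{lem:valley}
From a circuit with $M$ cells one can compute in polynomial time a marked valley with options. It has $O(M)$ vertices and marks, all with integer coordinates bounded by $M^{O(1)}$, and the following properties.
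\begin{enumerate}
\item[(a)] A selection covers all marks if and only if its assignment is valid.
\item[(b)] An option that covers a mark sees it cleanly.
\item[(c)] Every gate has a forcing mark. If the circuit is anchored, so does every switch.
\item[(d)] The two options of a switch are consecutive corners, with no mark between them.
\end{enumerate}
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,every node/.style={font=\small}]
\draw[very thick] (-0.3,3)--(0.15,3)--(0.15,2.4)--(0.8,2.4)--(0.8,1.2)--(1.7,1.2)--(1.7,0)--(5.2,0)--(5.2,-0.5);
\draw[dashed] (0.15,3)--(3.4,0);
\draw[dashed] (0.8,2.4)--(2.6,0);
\foreach \x/\y in {0.15/3,0.8/2.4,1.7/1.2,2.2/0,3/0,3.8/0,5.2/0}{\fill (\x,\y) circle (2pt);}
\node[above right] at (0.15,3) {$A_{v,2}$};
\node[above right] at (0.8,2.4) {$A_{v,1}$};
\node[below left] at (1.7,1.2) {$A_{v,0}$};
\node[below] at (2.2,0) {$q_{v,1}$};
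\node[below] at (3,0) {$q_{v,2}$};
\node[below] at (3.8,0) {$q_{v,3}$};
\node[above] at (5.2,0) {$B_v$};
\begin{scope}[xshift=8cm]
\draw[very thick] (-0.6,3)--(0,3)--(0,2.4)--(0.25,2.4)--(0.25,1.8)--(0.5,1.8)--(0.5,0.1)--(0.75,0.1)--(0.75,-0.5)--(2.5,-0.5)--(2.5,1.2)--(2.75,1.2)--(2.75,1.8)--(3,1.8)--(3,3)--(3.6,3);
\draw[dashed] (0,2.4)--(4,3.2);
\draw[dashed] (2.75,1.2)--(-0.55,3.36);
\foreach \x/\y in {0/2.4,0.5/0.1,2.75/1.2,2.75/1.8,3/3}{\fill (\x,\y) circle (2pt);}
\node[left] at (0,2.4) {$w$};
\node[left] at (0.5,0.1) {$p$};
\node[right] at (2.75,1.2) {$w'$};
\node[above left] at (2.75,1.8) {$r'$};
\node[above] at (3,3) {$r$};
\end{scope}
\end{tikzpicture}
\caption{A gate of range $2$ on the left wall (left), and the well that replaces a mark (right). Neither is to scale.}
\label{fig}
\end{figure}

\begin{proof}
Assume that $M$ is large, and put $\eps=M^{-3}$. Even rows go on the left wall and odd rows on the right wall. We give coordinates for the left wall. Those for the right wall are the same after reflecting the whole picture by $x\mapsto1-x$. All slopes below are absolute values.

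\emph{Marks and targets.} Let $O_v=(3v\eps,-v)$. For a gate $v$ and $1\le j\le d_v+1$, set
\[
B_v=O_v+(\eps,0),\qquad q_{v,j}=O_v+(\eps^3+2j\eps^5,0),\qquad o_{v,j}=q_{v,j}-(\eps^5,0).
\]
The marks are the points $q_{v,j}$. For $j\le d_v$, the mark $q_{v,j}$ belongs to the $j$-th test of $v$.

Each cell $u$ has a \emph{target} $\tau_u$. Take the first test on the opposite wall whose first entry exceeds $u$. If it is the $j$-th test of $v$, let $\tau_u=o_{v,j}$. If there is no such test, let $\tau_u$ be the point $O_{M+1}$ of the opposite side. In both cases $\tau_u$ has height between $-M-1$ and $-u-1$. By the order condition,
\begin{equation}\label{eq:target}
\text{the mark of a test $(a,b,j)$ on the opposite wall precedes $\tau_u$ if and only if $a\le u$.}
\end{equation}

\emph{Corners of a gate.} Take the point of the line $\tau_vB_v$ vertically above $O_v$, and round its height up to a multiple of $\eps^7$. This is $A_{v,1}$. Its height $h_v$ above $O_v$ lies in $[\eps,3M\eps]$. Set
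\begin{align*}
A_{v,0}&=o_{v,2}+\eps\,(A_{v,1}-o_{v,2}),\\
A_{v,j}&=A_{v,j-1}+\eps^7(A_{v,j-1}-o_{v,j+1})\qquad(2\le j\le d_v).
\end{align*}
The corners of the gate are $A_{v,d_v},\dots,A_{v,0},B_v$, in this order; see Figure~\ref{fig}.

\emph{Corners of free cells.} A \emph{run} is a maximal interval of free cells in a row. For a run that starts at $v$, let $A_{v,1}=O_v$. For the successive cells $u$ of the run, let
\[
B_u=A_{u,1}+\eps^7(\tau_u-O_v),
\]
and let $A_{u+1,1}=B_u$ if $u+1$ is in the run. These points are the corners of the run. They lie within distance $O(M^2\eps^7)$ of $O_v$.

Along each wall, the corners move strictly down and strictly inward. So, with a floor at height $-M-2$, they determine a valley. Each wall has width $O(M\eps)$. The corner $A_{v,0}$ is at horizontal distance $(1+o(1))\eps^4$ before the marks of $v$, so these lie inside the horizontal edge ending at $B_v$. Property (d) is clear. All coordinates are multiples of $\eps^{21}$, and at the end we scale both axes by $\eps^{-21}$.

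\emph{Thresholds.} The mark of a test $(a,b,j)$ has as inner threshold the elevation of $A_{b,j}$ from it. The marks $q_{v,d_v+1}$ have inner threshold $\infty$. The outer threshold is $\infty$ for the test of an output, and $\eps^{-2}/2$ for every other mark.

\emph{Covering from the same wall.} Seen from a mark of gate $v$, each option of $v$ has elevation $(1+o(1))h_v/\eps^3>\eps^{-2}/2$. Every other corner higher than the mark is at horizontal distance at least $\eps$, so its elevation is at most $M/\eps<\eps^{-2}/2$.

For $i\ge1$, the line $A_{v,i}A_{v,i-1}$ passes through $o_{v,i+1}$. Hence the chain $A_{v,d_v},\dots,A_{v,0}$ gets steeper as it descends. Therefore $A_{v,i}$ sees $q_{v,j}$ cleanly if $i<j$, and is blocked by $A_{v,i-1}$ if $i\ge j$. So, when the outer threshold is finite,
\begin{equation}\label{eq:near}
\text{the corners of its own wall that cover $q_{v,j}$ are $A_{v,0},\dots,A_{v,j-1}$.}
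\end{equation}
In particular, $q_{v,d_v+1}$ is a forcing mark for $v$.

\emph{Covering from the opposite wall.} The line $A_{u,0}B_u$ has slope $O(M\eps)=o(1)$, while lower marks of the opposite wall are at least $1$ below $B_u$. So $A_{u,0}$ covers no mark of the opposite wall.

Now let $i\ge1$, and let $\ell$ be the line $A_{u,i}B_u$. It crosses the horizontal line through $\tau_u$ at distance $O(\eps^6)$ from $\tau_u$. For a gate, this holds because $A_{u,i}$ is within $O(\eps^7)$ of the unrounded point, so the slope of $\ell$ has relative error $O(\eps^6)$. For a cell in a run starting at $v$, it holds because $\ell$ is a translate by $O(M^2\eps^7)$ of the line $O_v\tau_u$, whose slope is at least $1$.

Every later corner of the wall of $u$ lies on or below $\ell$:
\begin{itemize}
\item within a gate, the chain of options is much steeper than $\ell$, and $B_u$ is on $\ell$;
\item within a run, the targets move weakly down and inward, so the chain gets weakly steeper;
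\item later gates and runs are at least $1-o(1)$ lower than $A_{u,i}$, whereas $\ell$ descends by $O(M^2\eps)=o(1)$ over the width of the wall.
\end{itemize}

A mark that precedes $\tau_u$ is at least as high as $\tau_u$, and horizontally at least $\eps^5$ further from $A_{u,i}$. It is therefore strictly above $\ell$. Likewise, a mark that follows $\tau_u$ is strictly below $\ell$, so $B_u$ hides it. The corners that follow a mark on its own wall are no higher than the mark, so they are strictly below any segment that descends to it. With~\eqref{eq:target} we conclude that $A_{u,i}$ sees a lower mark of a test $(a,b,j)$ on the opposite wall if and only if $a\le u$, and that it then sees it cleanly.

Let $q$ be the mark of $(a,b,j)$. Since $A_{b,j}$ sees $q$ cleanly, all later corners of its wall have smaller elevation from $q$. For the same reason, every earlier option that sees $q$ has larger elevation than $A_{b,j}$. Thus the options of the opposite wall that cover $q$ are
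\begin{equation}\label{eq:far}
A_{u,i}\ \text{ with } a\le u<b \text{ and } i\ge1,\qquad\text{and}\qquad A_{b,i}\ \text{ with } i\ge j .
\end{equation}

We have proved (b) along the way. By~\eqref{eq:far}, a selection covers the mark of a test from the opposite wall exactly when the test passes. By~\eqref{eq:near}, this is needed exactly for the first $z_v$ tests of each gate $v$ and for the tests of the outputs. This proves (a).

Finally, let the circuit be anchored, and consider the mark of the output test $(v,v+1,1)$ of a switch. No corner of its own wall covers it, and no corner after $A_{v+1,1}$ does. All corners before $A_{v+1,1}$ are options of $R_0$. By~\eqref{eq:far}, the mark is covered exactly by $A_{v,1}$ and $A_{v+1,1}$. This completes (c).
\end{proof}

\subsection{From marks to orthogonal gadgets}\label{sec:wells}

Let $U=M^{O(1)}$ be a large integer that bounds the width and height of the scaled valley. Put $\omega=U^{-6}$ and $\eta=\omega^3$.

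Elevations are fractions of absolute value at most $U$ and denominator at most $U$. Distinct ones differ by at least $U^{-2}$. Without changing which corners cover which marks, we may therefore assume the following. Every threshold is a positive multiple of $U^{-3}$, is at most $U+2$, and differs by at least $U^{-3}$ from every elevation on its side. Moreover, the two thresholds of each mark are different.

We also need a stability property.
\begin{quote}
(S) Let $g$ be a corner and $q$ a mark. If $q$ is moved by at most $\omega$ horizontally and $2U\omega$ vertically, the slope of $gq$ changes by $O(U^{-5})$. Corners strictly above or strictly below this line remain so.
\end{quote}
The first assertion follows from $|x_g-x_q|\ge1$ and $|y_g-y_q|\le U$. For the second, an integer point off the line has vertical distance at least $1/U$ from it, and the line moves by $O(U^{-4})$ within the width of the valley.

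\subparagraph*{Wells.}
We replace each mark $q$ by a \emph{well}; see Figure~\ref{fig}. Take $q$ as the origin. Let $s$ be its right threshold and $s'$ its left threshold. We assume $s<s'$, and use the mirror image otherwise. Put $\bar s=(s+s')/2$.

The \emph{mouth} of the well is the segment from $(0,0)$ to $r=(\omega,0)$. From each end of the mouth, a staircase descends to a common floor at depth $2$. Its horizontal edges, called \emph{ledges}, have length $\eta$. The left staircase has ledges at depths $s\omega$, $\bar s\omega$ and $1$. The right staircase has ledges at depths $\bar s\omega$ and $s'\omega$. We name four more vertices:
\[
w=(0,-s\omega),\qquad p=(2\eta,-1),\qquad r'=(\omega-\eta,-\bar s\omega),\qquad w'=(\omega-\eta,-s'\omega).
\]
The vertices $w$ and $p$ see only points in their closed upper right quadrants. The vertex $w'$ sees only points in its closed upper left quadrant.

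\subparagraph*{Shafts.}
Next consider each horizontal edge of the resulting terrain, other than the ledges of the vertices $w,w',p$. Starting at its midpoint, cut a rectangular \emph{shaft} of width $\omega^4$ and depth $1$. A well or shaft includes the two ends of its mouth. Shafts cut inside a well are not counted as part of the well.

Let $T$ be the final terrain. It is strictly orthogonal and has $O(M)$ vertices. Its coordinates become integers when multiplied by $2U^{24}$.

A sight line that leaves a shaft from its lower left vertex rises above all of $T$ within horizontal distance $(U+3)\omega^4<\eta/4$. So this vertex is seen only from the shaft. The upper left vertex of a shaft sees the whole shaft and the rest of the horizontal edge in which it was cut.

\begin{lemma}\label{lem:well}
The well of a mark $q$ has the following properties in $T$.
\begin{enumerate}
\item[(i)] Only points of the well see $p$. No point sees all of $p,w,w'$.
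\item[(ii)] A point outside the well that sees $w$ or $w'$ lies on a vertical edge of the valley, and the corner of that edge covers $q$.
\item[(iii)] The vertex $r$ sees the ledges of $p$ and $w$. The vertex $r'$ sees the ledges of $p$ and $w'$.
\item[(iv)] An option that covers $q$ sees the whole ledge of $w$ or the whole ledge of $w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A sight line that leaves a well or shaft through its mouth does not descend, and it ends at least as high as the mouth. On the other hand, $p,w,w'$ are seen only from points at least as high as themselves. The shafts inside the well have their mouths at heights different from those of $p,w,w'$. So no point of these shafts sees any of the three.

(i) A sight line from $p$ through the mouth has slope at least $1/\omega$. It rises above $T$ within horizontal distance $(U+1)\omega<1$, and over this distance the terrain is no higher than the mouth. This proves the first statement. A point of the well that sees $w$ has height at least $-s\omega$. Its abscissa is therefore at most $\eta$ or equal to $\omega$. In the first case it does not see $p$, and in the second it does not see $w'$.

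(ii) The sight line descends strictly from the point, through the mouth, to $w$ or $w'$. So the point is not in another well or shaft, and not in the interior of a horizontal edge. It lies on a vertical edge of the valley, and the corner $g$ of that edge sees the same vertex. If this vertex is $w$, then $g$ is on the right and the sight line has slope at least $s$. If it is $w'$, then $g$ is on the left and the slope is at least $s'$. By (S) and the margin $U^{-3}$, the elevation of $g$ exceeds the threshold. By (S) again, no corner between them is strictly above $gq$. So $g$ covers $q$.

(iii) Everything between $r$ and the ledge of $w$ is lower than that ledge, and $r'$ is directly above $w'$. Consider a segment from $r$ or $r'$ to the ledge of $p$. Its only possible obstacles are the lower ledges of the right staircase. These lie within horizontal distance $2\eta$ of its upper end, and at least $U^{-3}\omega/2$ below that end. The segment has slope at most $2/\omega$, so over this distance it descends by at most $4\omega^2<U^{-3}\omega/2$.

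(iv) Suppose that the option $g$ is on the left. By (S), a segment from the ledge of $w'$ to $g$ has slope at least $s'+U^{-3}/2>s'\omega/(\omega-2\eta)$. It therefore passes above $(0,0)$. Its slope is at most $2U$, so over the left ledges its depth is at most $6U\eta<s\omega$, and it clears them. Outside the well it clears the terrain, by Lemma~\ref{lem:valley}(b) and (S). If $g$ is on the right, the same argument applies to the ledge of $w$, which is higher than all other ledges.
\end{proof}

\subsection{Budget and correctness}

\begin{proof}[Proof of Theorem~\ref{thm:orth}]
Build $T$ from the anchored circuit of Lemma~\ref{lem:circuit}. After scaling, it has $O(N^4)$ vertices and small coordinates. Let $k_0$ be the number of groups, and set
\[
k=k_0+(\text{number of wells})+(\text{number of shafts}).
\]

Suppose that $\varphi$ is satisfiable. By Lemma~\ref{lem:valley}(a), some selection covers all marks. Put guards on its options and on the upper left vertex of each shaft. In each well, the ledge of $w$ or of $w'$ is now seen, by Lemma~\ref{lem:well}(iv). By (iii), one more guard, at $r$ or $r'$, sees the other of these ledges and the ledge of $p$. All horizontal edges are then seen. Every vertical edge is seen as well, since its lower end lies on a horizontal edge.

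Conversely, suppose that $k$ points see all vertices. Set aside one guard in each shaft, and one guard that sees $p$ in each well. At most $k_0$ guards remain. By (i) and (ii), the guards set aside miss $w$ or $w'$ in every well. So every mark $q$ is \emph{served} by a remaining guard, meaning that this guard lies in the well of $q$, or on a vertical edge of the valley whose corner covers $q$.

By Lemma~\ref{lem:valley}(c), each of the $k_0$ groups has a forcing mark, and no guard serves two of these marks. So there is exactly one remaining guard for each group. If it lies on a vertical edge of the valley, move it up to the corner, which is an option of the group. If it lies in the well of the forcing mark, it serves no other mark, and we replace it by any option of the group. The result is a selection that covers all marks. By Lemmas~\ref{lem:valley}(a) and~\ref{lem:circuit}, $\varphi$ is satisfiable.
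\end{proof}

\section{Tight hardness for Terrain Guarding with small coordinates}\label{sec:gen}

With slanted edges, a switch can be forced at any depth of the valley. The complement needed for a jump can then be guessed on the spot, and long blocks are no longer necessary.

\begin{lemma}\label{lem:circuit2}
From a formula $\varphi$ of size $N$ one can compute in polynomial time a circuit with $O(N^2)$ cells that is satisfiable if and only if $\varphi$ is.
\end{lemma}

\begin{proof}
Start with one switch for each variable $x$. Its two cells are literal cells, representing $x$ and $\neg x$. Create the carriers, and schedule the rounds, as in Lemma~\ref{lem:circuit}. A carrier $c$ now handles a literal cell $y$ as follows.
\begin{enumerate}
\item In a row that otherwise copies the previous one, insert a new switch $(f,u)$ directly before $y$.
\item Apply \emph{and} to $(u,y)$. The result $y'$ takes over the role of $y$.
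\item Apply \emph{jump} to $(f,y',c)$, and drop $f$.
\item If $y'$ represents a literal of the clause of $c$, apply \emph{collect} to $(c,y')$.
\end{enumerate}
The final carriers are the outputs. There are $O(N)$ rows, each of length $O(N)$.

Given a satisfying assignment, set the first switches accordingly and always take $u=y$. Then $y'=y\ne f$. So literal cells keep their values, jumps preserve the carriers, and all outputs compute $1$.

Conversely, for any setting of the switches we have $y'\le y$ and $f\wedge y'=0$. By~\eqref{eq:maj}, a carrier can become $1$ only by collecting a literal whose cell was $1$ in the first row. So if all outputs compute $1$, the first row satisfies $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Apply Lemma~\ref{lem:valley} to this circuit, and double all coordinates. On each horizontal edge that is not between the two options of a switch, add a \emph{blind} mark at an odd abscissa, with both thresholds infinite. No corner covers a blind mark. Choose $U$ and $\omega$, and make all thresholds finite, as in Section~\ref{sec:wells}. Then make three changes.
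\begin{itemize}
\item For each switch, replace the two edges between its options by a \emph{crevice}. It consists of two edges that join the options to a \emph{bottom} vertex, placed midway between them in abscissa and $U^3$ below the lower one.
\item Replace each mark $q$, with left and right thresholds $s^-$ and $s^+$, by a \emph{notch} with vertices
\[
q-(s^+\omega^2,0),\qquad q-(0,s^-s^+\omega^2),\qquad q+(s^-\omega^2,0).
\]
The middle vertex is its bottom. Its left and right edges have absolute slopes $s^-$ and $s^+$.
\item Turn each remaining vertical edge into a \emph{ramp}, by moving its lower end a distance $\omega$ along the adjacent horizontal edge.
\end{itemize}
The resulting terrain $T$ has $O(N^2)$ vertices and no vertical edge. All corners of the valley are still vertices. The coordinates become integers when multiplied by $2U^{18}$. Let $k$ be the number of groups plus the number of blind marks.

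Suppose that $\varphi$ is satisfiable. Put guards on a selection that covers all original marks, and on an upper vertex of each blind notch. A guard of the second kind sees its notch, what remains of its horizontal edge, and the ramps rising from that edge. Each crevice is seen by the chosen option of its switch.

Any other notch belongs to a mark that is covered, and seen cleanly, by a chosen option $g$. By (S), the segments from $g$ to the mouth of the notch pass above all corners in between. They also clear the ramps, whose slopes are at least $1/\omega$, while their own slopes are at most $2U$. By (S) and the margin on the thresholds, $g$ lies in the convex cone spanned by the two edges of the notch. So $g$ sees the whole notch, and $T$ is guarded.

For the converse, consider a point $x$ outside the notch of a mark $q$ that sees its bottom. The sight line descends strictly from $x$. So $x$ is not in another notch or in the interior of a horizontal edge, and it is not the lower end of a ramp or the bottom of a crevice. Hence either $x$ is a corner $g$, or $x$ is interior to a ramp or crevice edge with upper end $g$. In the second case, the path from $g$ through $x$ to the bottom of the notch is a convex monotone chain that is nowhere below $T$. So in both cases $g$ sees the bottom. By (S), as in Lemma~\ref{lem:well}(ii), $g$ covers $q$. In particular, the bottom of a blind notch is seen only from that notch.

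The bottom of a crevice is seen only from the crevice. Indeed, a sight line that leaves it has slope at least $U^2$, so it rises above $T$ within horizontal distance $1/U$ of the option that it passes. Over that distance the terrain is no higher than this option.

Now let $k$ points see all vertices. Each blind notch contains a guard, and so does each crevice. For each gate, some guard lies in the notch of its forcing mark, or on a ramp whose upper end is one of its options. These $k$ regions are pairwise disjoint, so they account for all guards. A guard in a notch sees the bottom of no other notch. Discard the guards in blind notches, and replace each guard in a forcing notch by any option of its gate. Move every other guard to the upper end of an edge of its region that contains it. We obtain a selection that covers all original marks, so $\varphi$ is satisfiable.

Finally, an algorithm with running time $2^{O(n^{1/2-\delta})}$ on these terrains, for some $0<\delta<1/2$, would solve \textsc{3-SAT} in time $2^{O(N^{1-2\delta})}$. This contradicts SH.
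\end{proof}

\section{Perspectives}

Guarding a terrain is hard even when its coordinates are small and its edges are axis-parallel. In particular, none of the variants has a pseudo-polynomial algorithm unless $\mathrm P=\mathrm{NP}$. For general terrains with small coordinates, Theorem~\ref{thm:gen} and the algorithm of~\cite{Ashok} show that $1/2$ is the right power of $n$ in the exponent, assuming SH.

For orthogonal terrains with small coordinates we have not determined this power. Theorem~\ref{thm:orth} excludes time $2^{O(n^{1/4-\delta})}$ under SH. This is weaker than the bound $2^{O(n^{1/3-\delta})}$ that follows from~\cite{BG} when coordinates are unrestricted. The loss has a single source: all free choices are made in the top row, so each variable must bring along one spare cell for every clause. Two questions remain.
\begin{itemize}
\item[(1)] Is there a quadratic reduction from \textsc{3-SAT} to \otg with small coordinates, or can these instances be solved in time $2^{O(n^{c})}$ for some $c<1/2$?
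\item[(2)] What is the best running time on lattice paths, as a function of the number of unit steps?
\end{itemize}

\begin{thebibliography}{10}

\bibitem{Ashok}
P.~Ashok, F.~V. Fomin, S.~Kolay, S.~Saurabh, and M.~Zehavi.
Exact algorithms for terrain guarding.
\emph{ACM Transactions on Algorithms} 14(2), 2018.

\bibitem{BKM}
B.~Ben-Moshe, M.~J. Katz, and J.~S.~B. Mitchell.
A constant-factor approximation algorithm for optimal 1.5D terrain guarding.
\emph{SIAM Journal on Computing} 36(6), 2007.

\bibitem{BG}
\'E.~Bonnet and P.~Giannopoulos.
Orthogonal Terrain Guarding is NP-complete.
\emph{Journal of Computational Geometry} 10(2):21--44, 2019. arXiv:1710.00386.

\bibitem{FHKS}
S.~Friedrichs, M.~Hemmer, J.~King, and C.~Schmidt.
The continuous 1.5D terrain guarding problem: discretization, optimal solutions, and PTAS.
\emph{Journal of Computational Geometry} 7(1), 2016. arXiv:1509.08285.

\bibitem{GKKV}
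M.~Gibson, G.~Kanade, E.~Krohn, and K.~Varadarajan.
Guarding terrains via local search.
\emph{Journal of Computational Geometry} 5(1), 2014.

\bibitem{KK}
J.~King and E.~Krohn.
Terrain guarding is NP-hard.
\emph{SIAM Journal on Computing} 40(5), 2011.

\bibitem{McColl}
W.~F. McColl.
Planar crossovers.
\emph{IEEE Transactions on Computers} C-30(3), 1981.

\bibitem{MIT}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{Ros}
A.~Rosenbloom.
Monotone real circuits are more powerful than monotone Boolean circuits.
\emph{Information Processing Letters} 61(3), 1997.

\bibitem{SH}
R.~E. Stearns and H.~B. Hunt~III.
Power indices and easier hard problems.
\emph{Mathematical Systems Theory} 23, 1990.

\end{thebibliography}
\end{document}
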